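\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{re}{Remark}
\newenvironment{rem}{\begin{re}\rm}{\end{re}}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On natural bi-Hamiltonian systems of H\'enon--Heiles type in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each $n\ge2$ we construct a natural Hamiltonian system on an $n$-dimensional Riemannian manifold and a natural Poisson bivector whose recursion operator yields independent integrals of degrees $2,4,\ldots,2n$ in momenta. A birational canonical transformation splits the system into $n$ Weierstrass oscillators. The first two members of the series are the Kaup--Kupershmidt case of the H\'enon--Heiles system and Przybylska's potential $V_{10}$. We also extend the quartic potential $1:6:8$ to all even dimensions.
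\end{abstract}

\section{Introduction}

Let $H=T+V$ be a natural Hamilton function on the cotangent bundle of an $n$-dimensional Riemannian manifold $Q$, and let $P$ be the canonical Poisson bivector. Any bivector $P'$ with vanishing Schouten brackets
\begin{equation}\label{comp}
[P,P']=[P',P']=0
\end{equation}
defines a recursion operator and a sequence of functions
\begin{equation}\label{traces}
N=P'P^{-1},\qquad H_j=\frac1{2j}\tr N^j,
\end{equation}
which commute with respect to both brackets, as in Magri's scheme \cite{mag}. In the most favourable situation $H=H_1$ and $H_1,\ldots,H_n$ are independent.

Tsiganov \cite{ts} proposed to seek $P'$ as a sum of a geodesic and a potential part, built from two matrices $\Pi$ and $\Lambda$, and called such bivectors natural. Besides the Toda lattices, he found three examples of the favourable situation with integrals of higher order \cite[Section 3.1]{ts}:
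\begin{itemize}
\item the H\'enon--Heiles system of Kaup--Kupershmidt type, $n=2$;
\item the quartic potential $1:6:8$, $n=2$;
\item a cubic potential with $n=3$, whose homogeneous part is the potential $V_{10}$ of Przybylska \cite{prz}.
\end{itemize}
These bivectors come from solving (\ref{comp}) in Cartesian coordinates. The same paper asks for an invariant construction of $\Pi$ and $\Lambda$, for variables of separation, and for such bivectors on other manifolds.

The two planar systems are well understood. They were separated in \cite{rgc,rrg}. Their canonical transformations and rational deformations are studied in \cite{brw,bef,vmc,gt,ts15}, and a recent Poisson--Nijenhuis treatment of the cubic case is \cite{ps}. Natural bivectors on the two-dimensional sphere are developed in \cite{sph}. The many-dimensional extensions of the H\'enon--Heiles systems in \cite{hkr,bb} have integrals of degree at most four.

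We show that all three examples begin infinite series. The cubic series has a member in every dimension, and its integrals have degrees $2,4,\ldots,2n$, which cannot be lowered. We give the integrals, the variables of separation and the tensors $\Pi,\Lambda$ explicitly. The quartic series has a member in every even dimension. To our knowledge the systems with $n\ge4$ are new. Their configuration spaces are orbit spaces, and the metric of the cubic series is curved for $n\ge4$.

We use Hamiltonian reduction of matrix systems, as in \cite{kks}, and the resulting interaction resembles that of the spin Calogero system \cite{gh}. Other reduced matrix systems with cubic and quartic potentials, and relations between matrix systems of different sizes, appear in Painlev\'e theory \cite{bcr,bgs}.

Section 2 defines the cubic systems and states the main result. Section 3 constructs the variables of separation. Section 4 treats the integrals and the second bivector, and Section 5 is devoted to the quartic series.

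\section{Natural Poisson bivectors on orbit spaces}

The symplectic form $\omega=\sum dp_i\wedge dq_i$ identifies bivectors on $T^*Q$ with two-forms, so that $P$ corresponds to $\omega$. The \textit{lift} $P_\Lambda$ of a $(1,1)$ tensor field $\Lambda$ on $Q$ is the bivector corresponding to $d\bigl(\sum\Lambda_{ij}p_i\,dq_j\bigr)$, see \cite{tur}. Its brackets are
\[
\{q_i,q_j\}=0,\qquad \{q_i,p_j\}=\Lambda_{ij},\qquad
\{p_i,p_j\}=\sum_l\Bigl(\frac{\partial\Lambda_{li}}{\partial q_j}-\frac{\partial\Lambda_{lj}}{\partial q_i}\Bigr)p_l .
\]
We use the definition of \cite{ts} in the following form, which is invariant under point transformations.

\begin{defi}
A solution $P'$ of (\ref{comp}) is natural if $P'=P'_T+P_\Lambda$, where $\Lambda$ has zero Nijenhuis torsion and $P'_T$ is a Poisson bivector whose brackets $\{q_i,q_j\}$, $\{q_i,p_j\}$, $\{p_i,p_j\}$ are homogeneous polynomials in momenta of degrees $1,2,3$.
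\end{defi}

\subsection{The phase space}

Fix $n\ge2$ and put $k=\lfloor n/2\rfloor$. Consider symmetric matrices of order $k+1$,
\[
X=\begin{pmatrix}q&\sigma\\ \sigma^\top&z\end{pmatrix},\qquad
Y=\begin{pmatrix}p&\rho\\ \rho^\top&r\end{pmatrix},\qquad
z=r=0\ \text{ if $n$ is even},
\]
where $q,p$ are $k\times k$ blocks. The Liouville form is
\[
\theta=\tr Y\,dX=\tr p\,dq+2\rho^\top d\sigma+r\,dz .
\]
The group $O(k)$ acts by conjugation, and the zero level of its momentum map is
\begin{equation}\label{mom}
[q,p]=\rho\sigma^\top-\sigma\rho^\top .
\end{equation}

Let $Q_n$ be the space of $O(k)$-orbits of those $X$ for which $\sigma$ is a cyclic vector of $q$. The action is free there, $\dim Q_n=n$, and reduction at the level (\ref{mom}) gives $T^*Q_n$. The same construction works over $\mathbb C$, with $|\sigma|^2$ meaning $\sigma^\top\sigma$. The invariants $\sigma^\top q^j\sigma$, $0\le j<2k$, together with $z$ for odd $n$, identify the complex $Q_n$ with a Zariski open subset of $\mathbb C^n$.

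Taking $Y$ as the coordinate and $-X$ as the momentum, we get a second orbit space $Q_n^\vee$. The varieties $T^*Q_n$ and $T^*Q_n^\vee$ are smooth and irreducible. They share a dense open subset, because (\ref{mom}) holds at $Y=X$.

\subsection{The Hamilton functions}

For a real cubic polynomial $U$ with $U(0)=0$ we define
\begin{equation}\label{ham}
Y^2+U(X)=\begin{pmatrix}R&\gamma\\ \gamma^\top&e\end{pmatrix},\qquad
H=2\tr R-(-1)^n e .
\end{equation}
A rescaling of $X$ and a scalar shift of $q$ (and of $z$ for odd $n$) reduce $H$, up to an additive constant, to the case
\[
U(x)=-x^3-gx,\qquad g\in\mathbb R .
\]
We adopt this normalization. Then
\begin{align*}
R&=p^2+U(q)+\rho\rho^\top-q\sigma\sigma^\top-\sigma\sigma^\top q-z\sigma\sigma^\top,\\
\gamma&=(p+r)\rho-(q^2+zq+z^2+g+|\sigma|^2)\sigma,\\
e&=r^2+U(z)+|\rho|^2-\sigma^\top(q+2z)\sigma .
\end{align*}
We also need the upper right block of $[X,Y]$,
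\[
\xi=(q-z)\rho-(p-r)\sigma .
\]

To write $H$ in canonical coordinates, take $q=\mathrm{diag}(q_1,\ldots,q_k)$ with $q_1<\dots<q_k$ and $\sigma_i>0$. The conjugate momenta are $p_i=p_{ii}$ and $\pi_i=2\rho_i$, and (\ref{mom}) determines the other entries of $p$. Put
\[
H_0=2\sum_{i=1}^k\bigl(p_i^2+U(q_i)\bigr)+\sum_{i<j}\frac{(\sigma_i\pi_j-\sigma_j\pi_i)^2}{(q_i-q_j)^2}.
\]
\textbf{Case $n=2k$}:
\[
H=H_0+\sum_{i=1}^k\Bigl(\frac{\pi_i^2}{4}-3q_i\sigma_i^2\Bigr).
\]
\textbf{Case $n=2k+1$}:
\[
H=H_0+r^2+U(z)+\sum_{i=1}^k\Bigl(\frac{3\pi_i^2}{4}-(5q_i+4z)\sigma_i^2\Bigr).
\]
Both are natural Hamilton functions with positive definite kinetic energy. Our main result is the following.

\begin{prop}\label{main}
Let $n\ge2$ and $g\in\mathbb R$.
\begin{enumerate}
\item There is a birational symplectic map from $\bigl(\mathbb C^{2n},\sum dy_i\wedge dx_i\bigr)$, taken modulo permutations of the pairs $(x_i,y_i)$, to the complex $T^*Q_n$, under which
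\[
H=h_1+\dots+h_n,\qquad h_i=y_i^2+U(x_i).
\]
\item The bivector $P'=\sum h_i\,\partial_{x_i}\wedge\partial_{y_i}$ is real, regular on all of $T^*Q_n$, and natural. More precisely,
\[
P'=P_\Pi+P_\Lambda
\]
with torsionless tensor fields $\Pi$ on $Q_n^\vee$ and $\Lambda$ on $Q_n$. The functions (\ref{traces}) are $H_j=\frac1j\sum h_i^j$, so $H_1=H$ and $H_1,\ldots,H_n$ are independent. The degree of $H_j$ in momenta is $2j$.
\item Every integral of $H$ that is polynomial in momenta, with coefficients rational on $Q_n$, is a polynomial in $H_1,\ldots,H_n$. Among any $n$ independent integrals of this kind, one has degree at least $2n$.
\end{enumerate}
\end{prop}

By the first statement, the generic trajectory is given by the Weierstrass functions $x_i=\wp(t-t_i)$, $y_i=\dot x_i/2$, with invariants $g_2=-4g$, $g_3=-4h_i$.

\begin{rem}
In this remark $q_i,p_i,c_i$ have the meaning they have in \cite{ts}. For $n=2$ and $U=c_1x^3+c_2x^2+c_3x$, the substitution
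\[
q=q_2,\quad p=p_2/2,\quad \sigma=q_1/\sqrt8,\quad \rho=p_1/\sqrt2
\]
turns (\ref{ham}) into the H\'enon--Heiles Hamiltonian of Case 1 there. For $n=3$ and $U=4c_1x^3+8c_2x^2+c_3x$, the substitution
\[
q=q_2,\quad p=p_2/2,\quad z=q_3/\sqrt2,\quad r=p_3/\sqrt2,\quad \sigma=\sqrt{3/8}\,q_1,\quad \rho=p_1/\sqrt6
\]
gives Case 1g. In both cases $\theta=\frac12\sum p_i\,dq_i$, and the factor only rescales time.
\end{rem}

\begin{rem}
For $n\ge4$ the metric is not flat. It is the quotient of a flat metric, and the horizontal distribution is the kernel of
\[
\eta=m[q,dq]+4(\sigma\,d\sigma^\top-d\sigma\,\sigma^\top),
\]
where $m=1$ for even $n$ and $m=3$ for odd $n$. At diagonal $q$ take the horizontal velocity with $p=\mathrm{diag}(1,0,\ldots,0)$, $\rho=0$, and one with $\rho=(1,0,\ldots,0)^\top$. The second has $p_{12}\ne0$, so $d\eta$ does not vanish on this pair. By O'Neill's formula \cite{on}, the corresponding sectional curvature is positive.
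\end{rem}

\section{Variables of separation}

In this section we prove the first statement of Proposition \ref{main}. All variables are complex.

\subsection{A basis adapted to the energies}

Regard $x=(x_1,\ldots,x_n)$, $y$ and $h=y^2+U(x)$ as elements of the algebra $\mathbb C^n$ with componentwise product. For distinct $h_i$ put
\[
\chi(\lambda)=\prod_{i=1}^n(\lambda-h_i),\qquad
(u,v)=(-1)^n\sum_{i=1}^n\frac{u_iv_i}{\chi'(h_i)} .
\]
Lagrange interpolation gives $(1,h^j)=0$ for $0\le j\le n-2$ and $(1,h^{n-1})=(-1)^n$. Therefore $\mathcal K=\mathrm{span}(1,h,\ldots,h^{k-1})$ is isotropic, and $\mathcal K^\perp=\mathrm{span}(1,h,\ldots,h^{n-k-1})$.

Let $\Omega\subset\mathbb C^{2n}$ be the open set where the $h_i$ are distinct and the form $(u,xv)$ is nondegenerate on $\mathcal K$. The second condition says that the vectors $h^j$, $j<n-k$, and $xh^j$, $j<k$, are independent. At $y=0$ they are values of polynomials in $x$ of different degrees. So $\Omega$ contains the generic point with $y=0$.

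Choose a basis $\kappa=(\kappa_1,\ldots,\kappa_k)$ of $\mathcal K$ that is orthonormal for $(u,xv)$. It is unique up to $O(k)$. For odd $n$ let $\nu$ be the element of $h^k+\mathcal K$ orthogonal to $x\mathcal K$. Then $(\nu,\mathcal K)=0$ and $(\nu,\nu)=-1$. For even $n$ put $\nu=0$. To each $u\in\mathbb C^n$ we attach a symmetric matrix, a column and a number:
\[
[u]_{ij}=(\kappa_i,u\kappa_j),\qquad \langle u\rangle_i=(\kappa_i,u\nu),\qquad \tau(u)=-(\nu,u\nu).
\]
Thus $[1]=0$, $[x]$ is the unit matrix, and $\langle1\rangle=\langle x\rangle=0$. Put $S=[x^2]$.

The vectors $\kappa_i$, $x\kappa_i$ and, for odd $n$, $\nu$ form a basis of $\mathbb C^n$. Pairing with them shows that
\begin{equation}\label{exp}
\begin{aligned}
v\kappa&=\kappa\bigl([xv]-S[v]\bigr)+x\kappa[v]-\nu\langle v\rangle^\top,\\
v\nu&=\kappa\bigl(\langle xv\rangle-S\langle v\rangle\bigr)+x\kappa\langle v\rangle+\tau(v)\nu .
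\end{aligned}
\end{equation}
Pairing these expansions with $u\kappa$ and $u\nu$, we get the product rules
\begin{equation}\label{prod}
\begin{aligned}
{[u\cdot v]}&=[u][xv]+\bigl([xu]-[u]S\bigr)[v]-\langle u\rangle\langle v\rangle^\top,\\
\langle u\cdot v\rangle&=[u]\langle xv\rangle+\bigl([xu]-[u]S\bigr)\langle v\rangle+\tau(v)\langle u\rangle,\\
\tau(u\cdot v)&=\tau(u)\tau(v)-\langle u\rangle^\top\langle xv\rangle-\langle xu\rangle^\top\langle v\rangle+\langle u\rangle^\top S\langle v\rangle .
\end{aligned}
\end{equation}
Below, a dot shows how a product is split when these rules are applied.

Let $\ell$ be the column of the coefficients of $h^{k-1}$ in $\kappa_1,\ldots,\kappa_k$. Counting degrees, we find
\begin{equation}\label{ell}
[h]=\ell\ell^\top\quad(n\text{ even}),\qquad [h]=0,\ \ \langle h\rangle=-\ell\quad(n\text{ odd}).
\end{equation}

\subsection{The canonical transformation}

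Introduce
\[
w=[y],\qquad E=[xy],\qquad Z=[x^3]-S^2,\qquad \varphi=\langle x^2\rangle,
\]
and define the blocks of $X$ and $Y$ by
\begin{equation}\label{map}
\begin{aligned}
q&=w^2-S,& \sigma&=\begin{cases}\ell,&n\text{ even},\\ \langle y\rangle,&n\text{ odd},\end{cases}& z&=\tau(x),\\
p&=w^3-wq-qw-E,\quad& \rho&=\varphi-w\sigma,& r&=\tau(y).
\end{aligned}
\end{equation}
For $n=2$ the number $w$ is the slope $(y_1-y_2)/(x_1-x_2)$, and (\ref{map}) is the known separating transformation \cite{rgc,brw,ts15}.

\begin{prop}\label{ident}
The matrices (\ref{map}) satisfy (\ref{mom}) and
\begin{equation}\label{wR}
[xh]=R,\qquad [w,R]=\sigma\xi^\top-\xi\sigma^\top .
\end{equation}
In addition,
\begin{align}
&w\sigma=-\rho,\qquad Z\sigma=w\xi+\gamma&&(n\text{ even}),\label{ev}\\
&w\xi=-\gamma,\qquad \langle h\rangle=\xi,\qquad \tau(h)=e&&(n\text{ odd}).\label{od}
\end{align}
\end{prop}

\begin{pf}
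Put $F=E-wS=-p-qw$. For both parities $[h]+\langle y\rangle\langle y\rangle^\top=\sigma\sigma^\top$ and $\langle y\cdot x\rangle=w\varphi+z\sigma$. Comparing $[y\cdot y]=wE+Fw-\langle y\rangle\langle y\rangle^\top$ with $[y^2]=Z+S^2+g+[h]$, we obtain
\begin{equation}\label{Z}
Z=-\bigl(wqw+q^2+wp+pw+g+\sigma\sigma^\top\bigr).
\end{equation}
For even $n$ we have $\varphi=0$, so (\ref{ev}) follows from (\ref{map}) and (\ref{Z}).

Next,
\begin{equation}\label{x2y}
[x^2\cdot y]=SE+Zw-\varphi\sigma^\top .
\end{equation}
After substitution of (\ref{map}) and (\ref{Z}), the right side is $qp-\rho\sigma^\top$ plus a symmetric matrix. The left side is symmetric, and this proves (\ref{mom}).

To find $[xh]=[xy^2]-[x^4]-gS$, we use (\ref{prod}) and the transpose of (\ref{x2y}):
\begin{align*}
[xy\cdot y]&=E^2+wZw-\sigma\varphi^\top w-w\varphi\sigma^\top-z\sigma\sigma^\top,\\
[x^2\cdot x^2]&=S^3+SZ+ZS-\varphi\varphi^\top .
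\end{align*}
Since $E=wS+F=Sw+F^\top$, we have
\[
E^2-S^3-SZ-ZS=SqS+S(wF-Z)+(wF-Z)^\top S+F^\top F,
\]
where $wF-Z=q^2+pw+g+\sigma\sigma^\top$. Expanding with $S=w^2-q$ gives
\begin{align*}
[xh]={}&p^2+U(q)-q\sigma\sigma^\top-\sigma\sigma^\top q-z\sigma\sigma^\top\\
&+[w,[q,p]]+w^2\sigma\sigma^\top+\sigma\sigma^\top w^2-w\sigma\sigma^\top w
-\sigma\varphi^\top w-w\varphi\sigma^\top+\varphi\varphi^\top .
\end{align*}
By (\ref{mom}) and $\varphi=\rho+w\sigma$, the second line equals $\rho\rho^\top$. Hence $[xh]=R$.

For odd $n$ the product rules give
\begin{align*}
\langle h\rangle&=\langle y\cdot y\rangle-\langle x^2\cdot x\rangle
=w(w\varphi+z\sigma)+(F+r)\sigma-(S+z)\varphi=\xi,\\
\tau(h)&=r^2-2\sigma^\top(w\varphi+z\sigma)+\sigma^\top S\sigma-(z^3-|\varphi|^2)-gz=e,\\
0&=\langle x^2\cdot y\rangle-\langle xy\cdot x\rangle
=(S-z)(w\varphi+z\sigma)+Z\sigma+(r-E)\varphi=w\xi+\gamma .
\end{align*}

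Finally, $[y\cdot h]=wR+F[h]-\langle y\rangle\langle h\rangle^\top$. For even $n$ this is $wR+\xi\sigma^\top$, because $F\sigma=\xi$. For odd $n$ it is $wR-\sigma\xi^\top$. In both cases its symmetry is the second equation in (\ref{wR}).
\end{pf}

\begin{prop}\label{can}
Under the map (\ref{map}) we have $d\theta=\sum dy_i\wedge dx_i$ and $H=\sum h_i$.
\end{prop}

\begin{pf}
Let $\hat u$ be the matrix of multiplication by $u$ in the basis $(\kappa,x\kappa,\nu)$. By (\ref{exp}),
\begin{equation}\label{xhat}
\hat x=\begin{pmatrix}0&Z&\varphi\\ 1&S&0\\ 0&-\varphi^\top&z\end{pmatrix},
\end{equation}
with the last row and column omitted for even $n$. Since $\hat u$ and $\hat x$ commute, $\tr(\hat u\,d\hat x)$ is unchanged by a variable change of basis. Therefore
\begin{equation}\label{udx}
\sum u_i\,dx_i=\tr(\hat u\,d\hat x)=\tr\bigl([u]\,dZ+[xu]\,dS\bigr)+\tau(u)\,dz-2\langle u\rangle^\top d\varphi .
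\end{equation}
Take $u=y$ and write $\equiv$ for equality up to closed forms. By (\ref{Z}),
\begin{align*}
\tr(w\,dZ+E\,dS)&\equiv\tr\bigl((wE+Ew-Z)\,dw-E\,dq\bigr)\\
&=d\tr\bigl(\tfrac25w^5-w^3q+wq^2+gw\bigr)+\tr p\,dq+\sigma^\top dw\,\sigma .
\end{align*}
Moreover $\sigma^\top dw\,\sigma\equiv-2(w\sigma)^\top d\sigma$ and $-2\langle y\rangle^\top d\varphi\equiv2\varphi^\top d\sigma$. Thus $\sum y_i\,dx_i\equiv\theta$.

The matrix $\hat h$ is found from (\ref{exp}), the relation $h(x\kappa)=x(h\kappa)$ and, for odd $n$, $\langle h\cdot x\rangle=z\xi$. For even and odd $n$, respectively,
\begin{equation}\label{hhat}
\hat h=\begin{pmatrix}R-S\sigma\sigma^\top&Z\sigma\sigma^\top\\ \sigma\sigma^\top&R\end{pmatrix},\qquad
\hat h=\begin{pmatrix}R&-\varphi\xi^\top&(z-S)\xi\\ 0&R&\xi\\ -\xi^\top&-z\xi^\top&e\end{pmatrix}.
\end{equation}
In the even case $\sigma^\top S\sigma=e$. So $\tr\hat h=H$ in both cases.
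\end{pf}

\subsection{The inverse transformation}

\begin{prop}\label{bir}
The map (\ref{map}) induces a birational map from $\mathbb C^{2n}/\mathfrak S_n$ to $T^*Q_n$.
\end{prop}

\begin{pf}
We first show that $\ell$ is cyclic for $R$. Let $W$ be the orthogonal complement of all the vectors $R^j\ell$. It is $R$-invariant, and (\ref{exp}), (\ref{ell}) give $h\kappa v=\kappa Rv$ for $v\in W$. So $\kappa W$ is a space of polynomials in $h$ of degree less than $k$ that is stable under multiplication by $h$. Hence $W=0$.

By Proposition \ref{ident}, the vectors $\ell$, $w\ell$ and the commutator $[w,R]$ are polynomials in $X,Y$. The recursion
\[
wR^{j+1}\ell=R\,(wR^j\ell)+[w,R]\,R^j\ell
\]
then determines $w$ rationally. From $w$ we recover $S,E,Z,\varphi$, hence $\hat x$, and by (\ref{exp}) also $\hat y$. The pairs $(x_i,y_i)$ are the joint eigenvalues of these two matrices.

Cyclicity of $\ell$ also implies that $O(k)$ acts freely at the points of the image. So the level (\ref{mom}) is smooth of dimension $2n+\dim O(k)$ there, and the triples $(x,y,\kappa)$, taken modulo permutations, are mapped to it injectively. They form a manifold of the same dimension. Therefore the image is open.

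It remains to find a point of the image at which $\sigma$ is cyclic for $q$. Take a point of $\Omega$ with $y=0$, so that $w=p=0$.
\begin{itemize}
\item For even $n$ we have $\rho=0$. The span of the vectors $q^j\sigma$ is $R$-invariant and contains $\ell$, so it is $\mathbb C^k$.
\item For odd $n$ we have $\sigma=0$. The span of the vectors $q^j\rho$ is $R$-invariant and contains $\ell=(z-q)\rho$, so $\rho$ is cyclic for $q$. Replacing $\sigma$ by $\varepsilon\rho$ preserves (\ref{mom}), and for small $\varepsilon$ we stay in the image.
\end{itemize}
We thus have a generically injective rational map between irreducible varieties of dimension $2n$. Such a map is birational.
\end{pf}

\section{Integrals of motion and the second bivector}

The bivector $P'=\sum h_i\,\partial_{x_i}\wedge\partial_{y_i}$ is a direct sum of bivectors on planes, so it satisfies (\ref{comp}). Its recursion operator has double eigenvalues $h_i$, and
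\begin{equation}\label{len}
H_j=\frac1j\sum h_i^j,\qquad N^*dH_j=dH_{j+1}.
\end{equation}
So far these objects are only rational on $T^*Q_n$, and the inverse transformation has poles that depend on momenta. We now show that these poles cancel.

\subsection{The characteristic polynomial}

For columns $u,v$ put $G_{u,v}=u^\top(\lambda-R)^{-1}v$, and let $\Delta=G_{\sigma,\sigma}G_{\xi,\xi}-G_{\sigma,\xi}^2$.

\begin{prop}\label{char}
We have $\chi(\lambda)=\det(\lambda-R)^2\,\Phi(\lambda)$, where for even and odd $n$, respectively,
\begin{align}
\Phi&=1+G_{\rho,\rho}-G_{\sigma,q\sigma}-G_{\sigma,\xi}G_{\sigma,\rho}
+G_{\sigma,\sigma}\bigl(2G_{\rho,\xi}-G_{\sigma,\gamma}+\Delta\bigr),\label{chie}\\
\Phi&=\lambda-e-G_{\gamma,\gamma}+G_{\xi,(q+2z)\xi}-G_{\sigma,\xi}G_{\gamma,\xi}
+G_{\xi,\xi}\bigl(2G_{\sigma,\gamma}-G_{\rho,\xi}-\Delta\bigr).\label{chio}
\end{align}
In particular, all $H_j$ are polynomials in $X,Y,g$.
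\end{prop}

\begin{pf}
The first matrix in (\ref{hhat}) is a perturbation of $\mathrm{diag}(R,R)$ of rank at most two. For the second we take the Schur complement of its first two block rows and columns. This gives, respectively,
\[
\Phi=1+G_{\sigma,S\sigma}-G_{\sigma,Z\sigma}G_{\sigma,\sigma},\qquad
\Phi=\lambda-e+G_{\xi,(2z-S)\xi}-G_{\xi,\varphi}G_{\xi,\xi}.
\]
By (\ref{wR}),
\[
G_{u,wv}=G_{wu,v}+G_{u,\xi}G_{\sigma,v}-G_{u,\sigma}G_{\xi,v}.
\]
In the even case substitute $S\sigma=-w\rho-q\sigma$ and $Z\sigma=w\xi+\gamma$, and apply this rule with $u=\sigma$, $wu=-\rho$. In the odd case substitute $S\xi=-w\gamma-q\xi$ and $\varphi=\rho+w\sigma$, and apply it with $u=\xi$, $wu=-\gamma$. We obtain (\ref{chie}) and (\ref{chio}). The last assertion follows by expansion at $\lambda=\infty$.
\end{pf}

\begin{rem}
For $n=3$ all blocks are scalars, and the integrals of degrees four and six are contained in one line:
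\[
\chi=(\lambda-R)^2(\lambda-e)+(\lambda-R)\bigl((q+2z)\xi^2-\gamma^2\bigr)+\xi^2(\sigma\gamma-\rho\xi).
\]
\end{rem}

\subsection{Natural form of the second bivector}

The two-form corresponding to $P'$ is $\omega'=\sum h_i\,\omega_i$, where $\omega_i=dy_i\wedge dx_i$. The next proof is a local version of the familiar passage from two-forms on a surface to two-forms on its Hilbert schemes \cite{bea}.

\begin{prop}\label{reg}
The form $\omega'$ is regular on $T^*Q_n$ and on $T^*Q_n^\vee$, and it is polynomial in $g$.
\end{prop}

\begin{pf}
Let $M$ be either of the two varieties and treat $g$ as a variable. Since $M\times\mathbb C$ is smooth, it is enough to show that the rational form $\omega'\wedge dg$ has no pole at the generic point of any hypersurface. Let $s=0$ be a local equation of the hypersurface. After a substitution $s=\zeta^d$, the algebraic functions $x_i,y_i$ become meromorphic. The $h_i$ become holomorphic, because they are roots of the monic polynomial $\chi$, whose coefficients are regular by Proposition \ref{char}.

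If $x_i$ is holomorphic, then so are $y_i$ and $\omega_i$. If $x_i$ has a pole, then $t=x_i/y_i$ vanishes at $\zeta=0$, and
\[
x_i=t^{-2}f(t,g,h_i),\qquad y_i=t^{-3}f(t,g,h_i),
\]
where $f$ is the holomorphic solution of $f^2=f^3+gt^4f+h_it^6$ with $f=1$ at $t=0$. In this case
\[
\omega_i\wedge dg=\frac{dh_i\wedge dx_i\wedge dg}{2y_i}=\bigl(-1+O(t)\bigr)\,dh_i\wedge dt\wedge dg
\]
is again holomorphic. A pole of $\omega'\wedge dg$ along $s=0$ would survive the substitution $s=\zeta^d$, so there is none.
\end{pf}

\begin{prop}\label{split}
There are $(1,1)$ tensor fields $\Pi$ on $Q_n^\vee$ and $\Lambda$ on $Q_n$ such that $P'=P_\Pi+P_\Lambda$. Each summand satisfies (\ref{comp}), and $P_\Pi$ has the degrees required of $P'_T$ in Definition 1.
\end{prop}

\begin{pf}
By (\ref{map}), the scaling $(x,y,g)\to(s^2x,s^3y,s^4g)$ corresponds to $(X,Y,g)\to(s^2X,s^3Y,s^4g)$. It multiplies $\omega'$ by $s^{11}$.

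Regularity on $T^*Q_n$ means that $\omega'$ is a finite sum of terms $g^j\omega_{\beta j}$, where $\omega_{\beta j}$ is homogeneous of degree $\beta\ge0$ under $Y\to sY$. Each $\omega_{\beta j}$ is then homogeneous of some degree $\alpha$ under $X\to sX$, with
\[
2\alpha+3\beta+4j=11 .
\]
The map $X\to sX$ dilates the fibres of $T^*Q_n^\vee$, so regularity there shows that $\alpha$ is a nonnegative integer. Hence either $\beta=1$, or $(\alpha,\beta,j)=(1,3,0)$. Accordingly $\omega'=\omega_V+\omega_T$, and both summands are closed.

A regular closed two-form of degree one on a cotangent bundle is the differential of its contraction with the Euler field $\sum p_i\,\partial/\partial p_i$. This contraction has degree one and vanishes on the Euler field, so it has the form $\sum\Lambda_{ij}(q)p_i\,dq_j$. Thus $\omega_V$ is a lift from $Q_n$. Since $\omega_T$ has $\alpha=1$, it is a lift from $Q_n^\vee$. Its degree $\beta=3$ is the condition of Definition 1. Finally, the homogeneous components of (\ref{comp}) vanish separately, which gives (\ref{comp}) for each summand.
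\end{pf}

All our formulas commute with complex conjugation, so $P'$, $\Pi$ and $\Lambda$ are real.

\subsection{Geodesic and potential matrices}

Let $v_1,\ldots,v_n$ be the roots of $\chi|_{X=0}$ and $u_1,\ldots,u_n$ the roots of $\chi|_{Y=0}$.

\medskip\noindent
\textbf{Case $n=2k$}: Formula (\ref{chie}) gives
\[
\chi|_{X=0}=\det(\lambda-p^2)\,\det(\lambda-p^2-\rho\rho^\top).
\]
The locus $y=0$ is mapped onto a dense subset of the zero section $Y=0$, by injectivity and dimension. Hence, by (\ref{Z}) and (\ref{xhat}), $u_i=U(x_i)$, where $x_1,\ldots,x_n$ are independent and are the roots of
\[
\det\bigl(x^2+xq+q^2+g+\sigma\sigma^\top\bigr)=0 .
\]
\textbf{Case $n=2k+1$}: Both at $X=0$ and at $Y=0$ we have $\xi=0$, and (\ref{chio}) becomes
\[
\chi=\det(\lambda-R)\,\det\bigl(\lambda-Y^2-U(X)\bigr).
\]

The spectra of a real symmetric matrix and of its rank one perturbation, or of its bordering by one row and column, can be any strictly interlacing sequences. The maps $p\mapsto p^2$, $Y\mapsto Y^2$ and $X\mapsto U(X)$ are dominant on symmetric matrices. So in both cases the $v_i$ are local coordinates at generic points of $Q_n^\vee$, and the $u_i$ at generic points of $Q_n$.

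The polynomial $H_j$ has weight $6j$ under the scaling above. Its component of highest degree in $Y$ is therefore $T_j=\frac1j\sum v_i^j$, of degree $2j$. Its component of degree zero is $V_j=\frac1j\sum u_i^j$. The highest and lowest components of (\ref{len}) read $\Pi^*dT_j=dT_{j+1}$ and $\Lambda^*dV_j=dV_{j+1}$. Hence
\begin{equation}\label{PiLa}
\Pi=\sum_{i=1}^n v_i\,\frac{\partial}{\partial v_i}\otimes dv_i,\qquad
\Lambda=\sum_{i=1}^n u_i\,\frac{\partial}{\partial u_i}\otimes du_i .
\end{equation}
Both tensors have zero torsion. This completes the proof of the second statement of Proposition \ref{main}.

\subsection{Absence of other integrals}

We now prove the third statement. Let $\mathcal I$ be a rational integral. In the variables of separation, the flow is a translation on the product of the elliptic curves $\Gamma_{h_i}$, where $\Gamma_h$ is given by $y^2=x^3+gx+h$. Every component of the velocity is nonzero. Outside a countable union of hypersurfaces in the space of the $h_i$, no proper abelian subvariety is tangent to this velocity:
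\begin{itemize}
\item For $g\ne0$ the curves are then pairwise non-isogenous, so the only abelian subvarieties are partial products.
\item For $g=0$ a scaling identifies the product with $\Gamma_1^n$, which has countably many abelian subvarieties, and makes the velocity proportional to $(h_1^{1/6},\ldots,h_n^{1/6})$.
\end{itemize}
So the trajectories are Zariski dense in these tori. It follows that $\mathcal I=A/B$, where $A$ and $B$ are coprime polynomials in $H_1,\ldots,H_n$.

Since $T_1,\ldots,T_n$ are algebraically independent, the degree in momenta of a polynomial in $H_1,\ldots,H_n$ equals its weighted degree, with weights $2,4,\ldots,2n$. Suppose that $\mathcal I$ is polynomial in momenta and $B$ is not constant. Then $B$ vanishes on an irreducible hypersurface $D\subset T^*Q_n$ that is not a union of fibres. As $\mathcal I$ has no pole along $D$, the numerator $A$ also vanishes on $D$. So at most $n-2$ of the $h_i$ are independent on $D$.

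On the other hand, apply the local description from the proof of Proposition \ref{reg}, with $g$ fixed. It shows that each $\omega_i|_D$ is either zero or equal to $dh_i\wedge dx_i/(2y_i)$. Therefore $(\sum\omega_i)^{n-1}$ vanishes on $D$. This is impossible for a hypersurface in a symplectic manifold of dimension $2n$. Hence $B$ is constant.

Among $n$ independent polynomials in $H_1,\ldots,H_n$ one must involve $H_n$, and its degree is at least $2n$. Proposition \ref{main} is proved.

\section{Systems with quartic potential}

Let $n=2k$. We restrict $Q_n$ to positive definite $q$, or to invertible $q$ over $\mathbb C$, and consider
\begin{equation}\label{hq}
H=2\tr\bigl(pqp-q^2-aq-cq^{-1}\bigr)+|\rho|^2-\sigma^\top(3q+a)\sigma-|\sigma|^4,\qquad a,c\in\mathbb R .
\end{equation}
For $n=2$ the point transformation $q=q_2^2$, $\sigma=q_1/\sqrt2$ gives
\[
H=\frac{p_1^2+p_2^2}2-\frac14\bigl(q_1^4+6q_1^2q_2^2+8q_2^4\bigr)-\frac a2\bigl(q_1^2+4q_2^2\bigr)-\frac{2c}{q_2^2},
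\]
which is the quartic system of \cite[Section 3.1]{ts}.

\begin{prop}
For $c\ne0$, a birational symplectic map identifies (\ref{hq}) with $\sum h_i$ on $\mathbb C^{2n}/\mathfrak S_n$, where
\[
h_i=\frac{y_i^2}{x_i}-x_i^2-ax_i-\frac c{x_i},\qquad \omega=\sum\omega_i,\qquad \omega_i=\frac{dy_i\wedge dx_i}{x_i}.
\]
The form $\omega'=\sum h_i\omega_i$ defines a regular natural Poisson bivector. The functions (\ref{traces}) give independent integrals $H_1=H,H_2,\ldots,H_n$, and $H_j$ has degree at most $2j$ in momenta.
\end{prop}

\begin{pf}
Formulas (\ref{exp}), (\ref{prod}), (\ref{ell}), (\ref{xhat}) and (\ref{udx}) do not depend on the relation between $x$, $y$ and $h$. We keep $S,w,E,Z$ as before, with $\sigma=\ell$ and $\rho=-w\sigma$. Put $C=[y/x]$ and $B=ZC$. The product rule for $x^2\cdot x^{-1}$, $x^2\cdot(y/x)$ and $(y/x)\cdot y$ gives
\[
[x^{-1}]=Z^{-1},\qquad E=Sw+B,\qquad [y^2/x]=w^2+CZC .
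\]
Define
\[
q=cZ^{-1}-CZC=Z^{-1}(c-B^2),\qquad \tilde p=-Bq^{-1},\qquad p=\tilde p-w .
\]
The matrix $\tilde p$ is symmetric because $qB=cC-CZCZC$ is. These definitions and the equation $[h]=\sigma\sigma^\top$ give
\[
Z=cq^{-1}-\tilde pq\tilde p,\qquad S=w^2-\tilde q,\qquad \tilde q=q+a+\sigma\sigma^\top .
\]
Symmetry of $E=Sw-\tilde pq$ is now equation (\ref{mom}). Differentiating $q=Z^{-1}(c-B^2)$, we get
\[
\tr\tilde p\,dq=\tr C\,dZ+2\tr B^2(c-B^2)^{-1}dB,
\]
and the last term is closed. So (\ref{udx}) yields $\sum(y_i/x_i)\,dx_i=\tr(C\,dZ+w\,dS)\equiv\theta$.

Next put $R=[xh]=wSw+wB+B^\top w-Z-S^2-aS$. Substitution gives
\[
R=pqp-cq^{-1}-\tilde q(\tilde q-a)+[w,[q,p]]+w^2\sigma\sigma^\top+\sigma\sigma^\top w^2-w\sigma\sigma^\top w,
\]
and by (\ref{mom}) the last four terms add up to $\rho\rho^\top$. Put
\[
\xi=q(\rho-p\sigma),\qquad \gamma=p\xi+cq^{-1}\sigma .
\]
Then $Z\sigma=w\xi+\gamma$ and $[y\cdot h]=wR+\xi\sigma^\top$, so (\ref{wR}) and (\ref{ev}) hold. The first formula in (\ref{hhat}) holds as well, and its trace is (\ref{hq}). The polynomial $\chi$ is given by (\ref{chie}) with $q\sigma$ replaced by $\tilde q\sigma$.

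The map is defined at generic points with $y=0$. Indeed, the functions $h^j$, $xh^j$ of $x$ are linearly independent, and $q=cZ^{-1}$ is invertible there. At such points $p=\rho=0$, and the proof of Proposition \ref{bir} for even $n$ applies unchanged.

The proof of Proposition \ref{reg} applies to $\omega'\wedge da\wedge dc$. For finite $x_i$ we use
\[
\omega_i\wedge da\wedge dc=-dy_i\wedge dx_i\wedge da\wedge dh_i .
\]
For infinite $x_i$ we use $\omega_i=dh_i\wedge dx_i/(2y_i)$ modulo $da,dc$, and the parameter $t=x_i/y_i$ on the cubic $y^2=x^3+ax^2+hx+c$. Thus $\omega'$ is a finite sum of regular terms $a^ic^j\omega_{\beta ij}$, of degree $\beta\ge0$ under dilation of the momenta. The map $y\to-y$ reverses the momenta and the sign of $\omega'$, so $\beta$ is odd.

It remains to bound $\beta$. The form $\omega'$ has weight $7$ when $q,p,\sigma,\rho,a,c$ have weights $2,1,1,2,2,6$. Make the substitution
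\[
(q,p,\sigma,\rho,a,c)\to(s^2q,\ s^{-1}p,\ s\sigma,\ \rho,\ a,\ s^2c).
\]
Then $R,\xi,\gamma,\tilde q$, and hence the coefficients of $\chi$, are polynomial in $s$. The same regularity argument shows that the pullback of $\omega'\wedge da\wedge dc$ has no pole at $s=0$. At fixed $s$, its term with indices $\beta,i,j$ is multiplied by $s^{9-2\beta-2i-4j}$. So $\beta\le4$, that is, $\beta=1$ or $\beta=3$.

As in Proposition \ref{split}, the part with $\beta=1$ is a lift $P_\Lambda$, and both parts satisfy (\ref{comp}). The tensor $\Lambda$ is given by (\ref{PiLa}) with $u_i=h_i|_{y=0}$, so it is torsionless.
\end{pf}

\begin{rem}
The bivector is polynomial in $c$, so it remains natural at $c=0$, with $H=H_1$. The sign of the potential is not essential: multiplying the momenta by $\sqrt{-1}$ shows that $P'_T-P_\Lambda$ serves for $T-V$.
\end{rem}

\section{Conclusion}

The three systems of \cite[Section 3.1]{ts} are the lowest members of infinite series of natural bi-Hamiltonian systems. For the cubic series we have obtained, in every dimension, the variables of separation (\ref{map}), all polynomial integrals (\ref{chie})--(\ref{chio}), and the invariant description (\ref{PiLa}) of the geodesic and potential matrices as Nijenhuis tensors on two orbit spaces.

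We have not classified natural Poisson bivectors. Two narrower questions also remain:
\begin{itemize}
\item whether the quartic series has members of odd dimension;
\item whether the singular terms $q_1^{-2}$ and $q_1^{-6}$, which are admissible at $n=2$, can be included for all $n$ within the bi-Hamiltonian framework.
\end{itemize}

\end{document}
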